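# Equations for the Calogero–Moser spaces of dihedral groups and of $G(de,d,2)$ at all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators and explicit relations for the Calogero–Moser space of any dihedral group at arbitrary parameters, and more generally of any imprimitive complex reflection group of rank two. We also obtain presentations of the spherical Cherednik algebras which quantize these spaces and, for dihedral groups, a closed formula for the Poisson bracket.

Let $Z_c$ be the centre of the rational Cherednik algebra at $t=0$ of the dihedral group of order $2d$. Bonnafé [B2, Theo. 2.9] found a presentation of $Z_c$ when the parameter $c$ is constant. For even $d$ there are two independent parameters. The cases $d=4,6$ were then settled by computer (see [B1], [BT]), and the general case was left open in [B1, §3.4]. We remove the hypothesis on $c$, and treat at the same time all the groups $G(de,d,2)$ and all values of $t$ (written $\hbar$ below). The results are as follows.

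- Explicit equations for every dihedral group and all parameters (Corollary 3.5).
- Explicit equations for every $G(de,d,2)$ and all parameters (Theorem 3.1).
- A presentation of the spherical algebra of $G(de,d,2)$ for all $\hbar$ (Theorem 2.9). Its right-hand sides are given by one closed formula, which we do not expand when $e\ge2$ and $\hbar\neq0$. For dihedral groups and $\hbar\ne0$, two explicit relations suffice besides those describing the action of $\mathfrak{sl}_2$ (Theorem 4.3).
- For dihedral groups, the whole Poisson bracket, which [B2] determines only in part, and the Lie algebra at the cuspidal point (§4.C).

The proofs realize the spherical algebra by difference operators. Such realizations are known for $G(\ell,1,n)$ by [KN], [BEF], and for $G(\ell,p,n)$ by [LW] when the parameters come from $G(\ell,1,n)$, which excludes unequal parameters. We reach the latter through Jacobi polynomials. Their role for dihedral groups is due to Dunkl (see [Du]), and their recurrence relations were used to construct ladder operators in [KKM]. The use of twisted polynomial modules in Theorem 2.5 is an idea of [BEF], and relations are lifted from $c=0$ as in [BT].

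**Notation.** Let $V=\mathbb C^2$, with basis $(x,y)$ and dual basis $(X,Y)$. Fix $d,e\ge1$, put $\ell=de$ and $m=d/2$, and let $\zeta$ be a primitive $\ell$-th root of unity. The group $W=G(\ell,d,2)$ is generated by $\operatorname{diag}(\zeta^d,1)$ and the reflections
$$s_i=\begin{pmatrix}0&\zeta^i\\ \zeta^{-i}&0\end{pmatrix}\qquad(i\in\mathbb Z/\ell\mathbb Z).$$
It is dihedral for $e=1$. We set $Z_0=\mathbb C[V\times V^*]^W$.

The parameter $c_i$ of $s_i$ depends only on the parity of $i$, and $c_0=c_1$ if $d$ is odd; $c_0,c_1$ are the $a,b$ of [B2]. The diagonal reflections have parameters $k_j$ ($j\in\mathbb Z/e\mathbb Z$), with $k_0=0$. Let $\Bbbk=\mathbb C[\hbar,c_0,c_1,k_1,\dots,k_{e-1}]$, with augmentation ideal $\Bbbk_+$ and fraction field $K$. The generic Cherednik algebra $\mathbf H$ is generated over $\Bbbk$ by $X,Y,W$ and the Dunkl operators [DO]
$$x=\hbar\partial_X+\frac1X\sum_jk_j\,\mathrm{pr}^X_j-\sum_ic_i\frac{1-s_i}{X-\zeta^iY},\qquad y=\hbar\partial_Y+\frac1Y\sum_jk_j\,\mathrm{pr}^Y_j+\sum_ic_i\zeta^i\frac{1-s_i}{X-\zeta^iY}.$$
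Here $\mathrm{pr}_j^X\in\mathbb CW$ projects onto the monomials whose degree in $X$ is $j$ modulo $e$, and likewise for $Y$. We give $x$, $y$ and the parameters degree $1$, and $X,Y,W$ degree $0$.

Let $U=\mathbf e\mathbf H\mathbf e$, where $\mathbf e$ is the averaging idempotent. We use the following consequences of the PBW theorem, the Dunkl embedding and the Satake isomorphism [EG]. The algebra $U$ is free over $\Bbbk$, and $U/\Bbbk_+U=Z_0$. It acts faithfully on $\Bbbk[X,Y]^W$ by differential operators. The algebra $Z=U/\hbar U$ is commutative, with Poisson bracket induced by $\hbar^{-1}[\,,]$, and its specializations are the centres $Z_c$. Finally, put
$$h=e\hbar,\quad \epsilon=\frac{\ell\hbar}2,\quad \gamma=\frac{\ell(c_0+c_1)}2,\quad \mu=\gamma+\epsilon,\quad \nu=\frac{\ell(c_0-c_1)}2,\quad \kappa=\mu\nu .$$

> **Convention.** If $d$ is odd, then $\nu=\kappa=0$, and all terms having $\nu$ or $\kappa$ as a factor are omitted. Only these terms require $m$ to be an integer.

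## 1. The undeformed algebra

### 1.A. Two identities

For $n\ge0$, write $n'=\lfloor n/2\rfloor$, $n''=\lceil n/2\rceil$ and $\bar n=n''-n'$. Consider the symmetric polynomials
$$[n]=\frac{\xi^n-\eta^n}{\xi-\eta},\qquad T_n=\xi^n+\eta^n,\qquad\langle n\rangle=[n'][n''].$$
As a polynomial in $\xi+\eta$ and $\xi\eta$, $[n]$ is the $\Psi_{n-1}$ of [B2]. Expanding the products gives
$$T_n-(\xi\eta)^{n'}T_{\bar n}=(\xi-\eta)^2\langle n\rangle,\tag{1.1}$$
$$[n]\,T_r=[n+r]-(r-n)(\xi\eta)^{\min(n,r)}\quad\text{if }|r-n|\le1.\tag{1.2}$$

### 1.B. Standard monomials

In $\mathbb C[V\times V^*]$, put $u=xX$, $v=yY$ and $(\mathsf x,\mathsf y,\mathsf X,\mathsf Y)=(x^e,y^e,X^e,Y^e)$. Set
$$\delta=u-v,\quad E=u+v,\quad C=\delta^2,\quad q=\mathsf{xy},\quad Q=\mathsf{XY},\quad\alpha_i=\mathsf X^i\mathsf y^{d-i}\quad(0\le i\le d),\tag{1.3}$$
and $a_i=\alpha_i+s_0(\alpha_i)$, $b_i=\delta(\alpha_i-s_0(\alpha_i))$. Let $Q^{(r)}$ be $Q^r$ if $r\ge0$ and $q^{-r}$ if $r\le0$. Define $\mathsf X^{(r)}$ and $\mathsf Y^{(r)}$ in the same way.

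The *standard monomials of height* $0$ are the $Q^{(r)}$. Those of height $n\ge1$ are
$$a_{i_1}\cdots a_{i_{n-1}}a_{i_n}Q^{(r)}\quad\text{and}\quad a_{i_1}\cdots a_{i_{n-1}}b_{i_n}Q^{(r)},$$
where $i_1\le\dots\le i_n\le i_1+1$, all indices equal $d$ if $r>0$, and all equal $0$ if $r<0$.

**Lemma 1.4.** *The standard monomials form a basis of $Z_0$ over $\mathbb C[E,C]$.*

*Proof.* The invariants of the diagonal subgroup of $W$ form a free $\mathbb C[u,v]$-module with basis $\mathsf X^{(l)}\mathsf Y^{(l-nd)}$ ($l,n\in\mathbb Z$). Call $n$ the level. Since $s_0$ exchanges the levels $n$ and $-n$, an element of $Z_0$ amounts to an element of $\bigoplus_r\mathbb C[E,C]Q^{(r)}$ together with arbitrary components of positive level.

For $n\ge1$, each $l\in\mathbb Z$ is uniquely a sum $i_1+\dots+i_n+r$ satisfying the conditions above. The two corresponding monomials have top components $\mathsf X^{(l)}\mathsf Y^{(l-nd)}$ and $\mathsf X^{(l)}\mathsf Y^{(l-nd)}\delta$. As $(1,\delta)$ is a basis of $\mathbb C[u,v]$ over $\mathbb C[E,C]$, the lemma follows by triangularity. ∎

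### 1.C. Presentation

**Proposition 1.5.** *The commutative algebra $Z_0$ is presented by the generators $q,Q,E,C,a_i,b_i$ and the relations equating each of*
$$qQ,\quad a_iQ,\quad b_iQ,\quad a_{i+1}q,\quad b_{i+1}q,\quad a_ia_{j+1}-a_{i+1}a_j,\quad a_ib_{j+1}-a_{i+1}b_j\qquad(0\le i,j<d),$$
$$b_ib_j-a_ia_jC\qquad(0\le i,j\le d)$$
*to its expansion in standard monomials.*

*Proof.* We have $qQ\in\mathbb C[E,C]$. Since $\alpha_iQ=v^e\alpha_{i+1}$, the elements $a_iQ,b_iQ$ are $\mathbb C[E,C]$-combinations of $a_{i+1},b_{i+1}$. Similarly, $a_{i+1}q,b_{i+1}q$ are combinations of $a_i,b_i$. The last three expressions have level $0$, so their expansions have height $0$.

It suffices to show that these relations reduce any monomial to standard ones. We argue by induction on the number $n$ of factors $a_i,b_i$. The first five relations lower the number of factors $q,Q$ and preserve $n$. So we may assume that the factors $q,Q$ form some $Q^{(r)}$, with all indices equal to $d$ if $r>0$ and to $0$ if $r<0$. Modulo monomials with smaller $n$, the last relation replaces pairs of $b$'s by $a$'s without changing the indices, and the two remaining relations transfer a unit from one index to another. This leads to a standard monomial. ∎

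For $e=1$ and $d\ge2$ there is a shorter presentation [B2, Theo. 1.6]. It has generators $q,Q,E,a_0,\dots,a_d$ and, with $(\xi,\eta)=(u,v)$, relations
$$\begin{cases}Ea_i=qa_{i+1}+Qa_{i-1}&(0<i<d),\\ a_ia_{j+1}-a_{i+1}a_j=(E^2-4qQ)\,q^{d-1-j}Q^i[j-i]&(0\le i<j<d).\end{cases}\tag{1.6}$$

The next standard lemma lets us lift these statements.

**Lemma 1.7.** *Let $L_1\to L_2$ be a map of modules over $\Bbbk$ (or over $\Bbbk/\hbar\Bbbk$), with $L_1$ being $\mathbb N$-graded and $L_2$ flat. If it is injective modulo $\Bbbk_+$, it is injective. If it is moreover a map of $\mathbb N$-graded modules which is bijective modulo $\Bbbk_+$, it is bijective.*

*Proof.* The natural map $(\Bbbk_+^n/\Bbbk_+^{n+1})\otimes L_i/\Bbbk_+L_i\to\Bbbk_+^nL_i/\Bbbk_+^{n+1}L_i$ is onto for $i=1$ and bijective for $i=2$. Hence the kernel lies in $\bigcap_n\Bbbk_+^nL_1=0$. Surjectivity is the graded Nakayama lemma. ∎

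## 2. The spherical algebra

### 2.A. Jacobi polynomials

Omitting the factor $\mathbf e$, consider the following elements of $U$:
$$Q=(XY)^e,\quad R=X^\ell+Y^\ell,\quad q=(xy)^e,\quad E=Xx+Yy-\gamma,\quad C=E^2-4XYxy.$$
We have $\Bbbk[X,Y]^W=\Bbbk[Q,R]$. Put
$$\chi(t)=\prod_{r=0}^{e-1}(t-r\hbar+k_{-r}).$$
A symmetric polynomial in $u,v$ is always read as a polynomial in $E$ and $C$ through (1.3).

**Lemma 2.1.** *On $\Bbbk[Q,R]$ we have $E=\hbar(X\partial_X+Y\partial_Y)-\gamma$, $\;Qq=\chi(u)\chi(v)$ and*
$$C=4\epsilon^2(R^2-4Q^d)\partial_R^2+4\epsilon\bigl((\epsilon-\gamma)R-2\nu Q^m\bigr)\partial_R+\gamma^2 .$$

*Proof.* The formula for $E$ is clear. Let $f\in(XY)^j\Bbbk[Q,R]$ with $j\in\mathbb Z$, and put $\theta_X=\hbar X\partial_X+k_j$, $\theta_Y=\hbar Y\partial_Y+k_j$ and $\vartheta=\theta_X-\theta_Y$. Then $yf=Y^{-1}\theta_Yf$ and $s_i(yf)=\zeta^iX^{-1}\theta_Xf$. Therefore
$$4XYxyf=4\theta_X\theta_Yf-4\sum_ic_i\frac{X\theta_Y-\zeta^iY\theta_X}{X-\zeta^iY}f=\bigl((\theta_X+\theta_Y-\gamma)^2-L\bigr)f,$$
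where
$$L=\vartheta^2-2\sum_ic_i\frac{X+\zeta^iY}{X-\zeta^iY}\,\vartheta+\gamma^2=\vartheta^2-2\,\frac{\gamma R+2\nu Q^m}{X^\ell-Y^\ell}\,\vartheta+\gamma^2.$$
Taking $j=0$ gives $C=L$, and the formula for $C$ follows from $\vartheta=2\epsilon(X^\ell-Y^\ell)\partial_R$ on $\Bbbk[Q,R]$. Since $L$ commutes with $XY$, the case $j=-r$ gives, on invariants,
$$(XY)^{r+1}(xy)^{r+1}=\tfrac14\bigl((E-2r\hbar+2k_{-r})^2-C\bigr)(XY)^r(xy)^r.$$
Iterating for $0\le r<e$ gives $Qq$. ∎

The monic Jacobi polynomials $\mathcal J_n(t)$ with parameters $\sigma,\tau$ satisfy [KLS, §9.8]
$$\bigl((t^2-1)\partial_t^2+((\sigma+\tau+2)t+\sigma-\tau)\partial_t\bigr)\mathcal J_n=n(n+\sigma+\tau+1)\mathcal J_n,$$
$$t\mathcal J_n=\mathcal J_{n+1}+\frac{\tau^2-\sigma^2}{s(s+2)}\mathcal J_n+\frac{4n(n+\sigma)(n+\tau)(n+\sigma+\tau)}{s^2(s^2-1)}\mathcal J_{n-1},$$
where $s=2n+\sigma+\tau$. Take $\sigma=-(\mu+\nu)/2\epsilon$ and $\tau=-(\mu-\nu)/2\epsilon$, and set
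$$J_n=(2Q^m)^n\mathcal J_n(R/2Q^m)\in K[Q,R].$$
(For odd $d$ we have $\sigma=\tau$, so only even powers of $Q^m$ occur.) With $\delta_n=2n\epsilon-\gamma$ we have $\epsilon s=\delta_n-\epsilon$, and we obtain
$$EJ_n=\delta_nJ_n,\qquad CJ_n=\delta_n^2J_n,\qquad RJ_n=J_{n+1}+g(\delta_n)Q^mJ_n+\varphi(\delta_n)Q^dJ_{n-1},\tag{2.2}$$
where
$$g(\delta)=\frac{-2\kappa}{\delta^2-\epsilon^2},\qquad\varphi(\delta)=\frac{N(\delta-\epsilon)}{\delta(\delta-\epsilon)^2(\delta-2\epsilon)},\qquad N(t)=(t^2-\mu^2)(t^2-\nu^2).$$

### 2.B. The generators as difference operators

Let $\Lambda$ be obtained from $\Bbbk[u,v]$ by inverting all $u-v+n\hbar/2$ ($n\in\mathbb Z$). Let $\mathcal A=\bigoplus_{i,j\in\mathbb Z}\mathsf X^i\mathsf Y^j\Lambda$, where $\mathsf X,\mathsf Y$ commute and
$$f(u,v)\,\mathsf X^i\mathsf Y^j=\mathsf X^i\mathsf Y^jf(u+ih,v+jh).$$
We give $u,v$ degree $1$ and $\mathsf X,\mathsf Y$ degree $0$. Put $\mathsf x=\mathsf X^{-1}\chi(u)$ and $\mathsf y=\mathsf Y^{-1}\chi(v)$, and define $\delta,E,C,q,Q,\alpha_i\in\mathcal A$ by (1.3). The notation of §1.B identifies $\mathcal A/\Bbbk_+\mathcal A$ with a subring of $\mathbb C(V\times V^*)$.

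Let $\mathcal A_n=\bigoplus_j\mathsf X^{j+nd}\mathsf Y^j\Lambda$, so that $\delta z=z(\delta+2n\epsilon)$ for $z\in\mathcal A_n$. Let $\mathcal B=\bigoplus_rQ^{(r)}\Bbbk[E,C]$. It is a subalgebra of $\mathcal A_0$ in which $C$ is central.

Put $w=(E+\epsilon)/2$ and, for $0\le i\le d$,
$$\beta_i=\mathsf x^{d-i}\mathsf Y^i\varphi(\delta),\qquad p_i=Q^{(i-m)}\prod_{r=\max(0,m-i)}^{\min(m,d-i)-1}\chi(w-rh).$$
Writing $g=g(\delta)$, we deform the generators of §1.B into
$$a_i=\alpha_i+p_ig+\beta_i,\qquad b_i=\alpha_i(\delta+\epsilon)-\beta_i(\delta-\epsilon).\tag{2.3}$$

Every $f\in\Bbbk[u,v]$ is uniquely $f^++(\delta+\epsilon)f^-$ with $f^\pm\in\Bbbk[E,C]$; explicitly, $f^-=(f(u,v)-f(v,u))/2\delta$. Setting $\delta=-\epsilon$ shows that $f^+\equiv f(w-\epsilon,w)$ modulo $C-\epsilon^2$. Moreover,
$$a_if^++b_if^-=\alpha_if(u,v)+p_igf^++\beta_if(v,u).\tag{2.4}$$

**Theorem 2.5.** *There is an embedding of graded $\Bbbk$-algebras $U\hookrightarrow\mathcal A$ sending $q,Q,E,C$ to the elements of the same name and $R$ to $a_d$. Its image contains all $a_i,b_i$, and the standard monomials form a basis of it as a right $\Bbbk[E,C]$-module. The induced map $Z\to\mathcal A/\hbar\mathcal A$ is injective.*

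*Proof. Step 1: the embedding.* Since $Z$ is commutative, $B=[C,R]/4\epsilon$ lies in $U$. It reduces to $\{\delta^2,X^\ell+Y^\ell\}/2\ell=b_d$ in $Z_0$. Let $U^\circ$ be the $\Bbbk$-algebra of differential operators generated by $Q^{\pm1},E,C,R,B$.

By Proposition 1.5, any element of $Z_0$, multiplied by a large power of $Q$, is a polynomial in $Q,E,C,a_d,b_d$. So a homogeneous element of $U$, multiplied by a power of $Q$, is a homogeneous polynomial in $Q,E,C,R,B$ modulo $\Bbbk_+U$. By induction on the degree, $U\subset U^\circ$.

The algebra $U^\circ$ acts on $\bigoplus_{\lambda\in K}Q^\lambda K[R]$, which has basis $(Q^\lambda J_n)$. On the other hand, allowing formal symbols $J_n$ for $n<0$, the algebra $\bigoplus_r\mathcal A_r$ acts by
$$\mathsf X^{j+rd}\mathsf Y^jf:\ Q^\lambda J_n\longmapsto f(\delta_n+\lambda h,\lambda h)\,Q^{\lambda+j}J_{n+r}.$$
Say that two operators *match* if they agree on $Q^\lambda J_n$ for all $\lambda$ and all large $n$. Matching is compatible with sums and products. By (2.2), the operators $Q^{\pm1},E,C,R,B$ match $Q^{\pm1},E,C,a_d,b_d$.

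An element of $\bigoplus_r\mathcal A_r$ matching $0$ is zero, by Zariski density. The same holds for a differential operator $\sum_iz_i(Q\partial_Q)^i$ with $z_i\in K[Q^{\pm1},R][\partial_R]$. Indeed, the leading coefficient in $\lambda$ shows that the last $z_i$ kills $J_n$ for all large $n$, which is impossible for a non-zero ordinary differential operator.

Thus matching embeds $U^\circ$, and hence $U$, in $\mathcal A$. By Lemma 2.1, $q$ goes to $\mathsf{xy}$. Modulo $\Bbbk_+$, the map is the natural inclusion of $Z_0$ in $\mathbb C(V\times V^*)$, since this is so on $Q,E,C,a_d,b_d$. Lemma 1.7 gives the last assertion of the theorem.

*Step 2: $U$ lies in the subalgebra $\mathcal A^+=\bigoplus_{i,j\in\mathbb Z}\mathsf X^i\mathsf Y^{(j)}\Lambda$.* Let $0\le r<e$ and $\rho=-k_{-r}/\hbar$, and let $W$ act on the symbol $(XY)^\rho$ as on $(XY)^{-r}$. The first two terms of the Dunkl operator $x$ multiply $(XY)^\rho X^iY^j$ by $(i\hbar-k_{-r}+k_{i-r})X^{-1}$, which vanishes for $i=0$. The same argument applies to $y$, so $\mathbf H$ preserves $(XY)^\rho K[X,Y]$. Hence $U$ preserves its space of invariants, namely $Q^\lambda K[Q,R]$ with $\lambda h=r\hbar-k_{-r}$. These values $\lambda h$ are the roots of $\chi$.

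Let $\mathsf X^i\mathsf Y^{-j}f$, with $j>0$, be a term of an element of $U$. Applying this element to $Q^{\lambda+l}J_n$, for $0\le l<j$ and $n$ large, shows that $f$ vanishes at $v=(\lambda+l)h$. These $ej$ values are distinct, so $f$ is divisible in $\Lambda$ by the monic polynomial $\prod_{l=0}^{j-1}\chi(v-lh)=\mathsf Y^j\mathsf y^j$. This proves the claim.

*Step 3: $U\cap\mathcal A^+Q=UQ$.* The module $\mathcal A^+/\mathcal A^+Q$ is a direct sum of copies of $\Lambda/\chi(v+h)\Lambda$, hence flat over $\Bbbk$. The map $U/UQ\to\mathcal A^+/\mathcal A^+Q$ is injective modulo $\Bbbk_+$: an invariant polynomial lying in $Q\,\mathbb C[V\times V^*][X^{-1},\delta^{-1}]$ is divisible by $Y^e$, and so by $Q$. By Lemma 1.7, this map is injective.

*Step 4: $a_i,b_i\in U$.* We first check that
$$p_iQ\equiv p_{i+1}\chi(w+h)\mod (C-\epsilon^2)\mathcal B.\tag{2.6}$$
For $i\ge m$ this is an equality, because $wQ=Q(w+h)$. For $i<m$, use in addition
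$$qQ=\chi(u+h)\chi(v+h)\equiv\chi(w+h)\chi(w-(m-1)h).$$

We know that $a_d,b_d\in U$. Suppose that $a_{i+1},b_{i+1}\in U$. We have $\alpha_iQ=\alpha_{i+1}\chi(v+h)$ and $\beta_iQ=\beta_{i+1}\chi(u+h)$. With $f_1=\chi(v+h)$ and $f_2=(\delta+\epsilon)f_1$, formula (2.4) gives
$$a_iQ=a_{i+1}f_1^++b_{i+1}f_1^-+(p_iQ-p_{i+1}f_1^+)g,\qquad b_iQ=a_{i+1}f_2^++b_{i+1}f_2^--p_{i+1}f_2^+g.$$
Modulo $C-\epsilon^2$ we have $f_1^+\equiv\chi(w+h)$ and $f_2^+\equiv0$. By (2.6), both terms containing $g$ lie in $\mathcal B$. So $a_iQ,b_iQ\in U$. As $a_i,b_i\in\mathcal A^+$, Step 3 gives $a_i,b_i\in U$.

The assertion on the basis now follows from Lemmas 1.4 and 1.7. ∎

### 2.C. Presentation

Extend $\alpha_l,p_l,a_l,b_l$ to all $l\in\mathbb Z$: for $l>d$, multiply the element of index $d$ on the right by $Q^{l-d}$; for $l<0$, multiply the element of index $0$ on the right by $q^{-l}$.

For $z\in U$, let $z_n$ be its component in $\mathcal A_n$. The standard monomials of height $n\ge1$ have top components $\mathsf X^{(l)}\mathsf Y^{(l-nd)}$ and $\mathsf X^{(l)}\mathsf Y^{(l-nd)}(\delta+\epsilon)$, which are independent over $\Bbbk[E,C]$. So the largest height in the expansion of $z$ is the largest $n$ with $z_n\ne0$.

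In particular, if $z_n=0$ for $n\ge2$, then $z_1=\sum_l\alpha_lf_l$ with $f_l\in\Bbbk[u,v]$. By (2.4), the expansion of $z$ is then
$$z=\sum_l\bigl(a_lf_l^++b_lf_l^-\bigr)+\Bigl(z_0-\sum_lp_lgf_l^+\Bigr),\tag{2.7}$$
where the last parenthesis belongs to $\mathcal B$. Since $\alpha_i\alpha_j$ depends only on $i+j$, this applies to
$$\begin{gathered}a_ia_{j+1}-a_{i+1}a_j,\qquad a_ib_{j+1}-a_{i+1}b_j\qquad(0\le i,j<d),\\ b_ia_j-a_ib_j-2\epsilon a_ia_j,\qquad b_ib_j-4\epsilon a_ib_j-a_ia_j(C-\epsilon^2)\qquad(0\le i,j\le d),\end{gathered}\tag{2.8}$$
whose components $z_0,z_1$ are read off from (2.3).

**Theorem 2.9.** *The $\Bbbk$-algebra $U$ is presented by the generators $q,Q,E,C,a_i,b_i$ $(0\le i\le d)$ and the following relations:*

- $[C,E]=[C,q]=[C,Q]=0$, $\ [E,Q]=2hQ$, $\ [E,q]=-2hq$, $\ Qq=\chi(u)\chi(v)$, $\ qQ=\chi(u+h)\chi(v+h)$;
- *the equality (2.7), for $z$ an element of (2.8), or a product in either order of one of $q,Q,E,C$ with one of the $a_i,b_i$.*

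*Proof.* These relations are homogeneous and hold in $U$. By Lemma 1.7, it suffices to show that they present $Z_0$ modulo $\Bbbk_+$. There, they express every commutator of two generators as a combination of standard monomials: for $[a_i,a_j]$, $[b_i,a_j]$ and $[b_i,b_j]$, take telescoping sums of the elements (2.8). Such a combination vanishes in $Z_0$, so its coefficients are zero by Lemma 1.4. Thus the generators commute, and Proposition 1.5 applies. ∎

## 3. The Calogero–Moser space

### 3.A. Equations for $G(de,d,2)$

In this section $\hbar=0$, so $\chi(t)=\prod_j(t+k_j)$. We take $\xi=\chi(u)$ and $\eta=\chi(v)$ in §1.A, and set
$$F=\xi+\eta,\qquad G=\frac{\xi-\eta}{u-v},\qquad D=C-\frac{\ell^2(c_0^2+c_1^2)}2,\qquad\Theta_n=DT_n+\kappa^2G^2\langle n\rangle .$$
These are polynomials in $E$ and $C$, and $\kappa=\ell^2(c_0^2-c_1^2)/4$.

Modulo $C$ we have $F/2\equiv\chi(w)$ and $qQ\equiv\chi(w)^2$. Hence, changing $a_i$ by an element of $\kappa\mathcal B$, we may and do replace $p_i$ in (2.3) by
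$$p_i=q^{m-i''}Q^{i'}(F/2)^{\bar i}.$$
For $0\le i,j<d$, put $\pi_i=q^{m-1-i'}Q^{i'}$ and $M_{ij}=q^{d-1-\max(i,j)}Q^{\min(i,j)}$.

**Theorem 3.1.** *For all values of the parameters, the commutative algebra $Z_c$ is presented by the generators $q,Q,E,C,a_0,\dots,a_d,b_0,\dots,b_d$, the relation $4qQ=F^2-CG^2$ and the following relations.*

*For $0\le i<d$:*
$$\begin{aligned}2Qa_i&=Fa_{i+1}-Gb_{i+1}+(1-\bar i)\kappa G^2\pi_i,&2Qb_i&=Fb_{i+1}-G(Ca_{i+1}+2\kappa p_{i+1}),\\2qa_{i+1}&=Fa_i+Gb_i+\bar i\kappa G^2\pi_i,&2qb_{i+1}&=Fb_i+G(Ca_i+2\kappa p_i).\end{aligned}\tag{Z1}$$

*For $0\le i<j<d$:*
$$\begin{aligned}a_ia_{j+1}-a_{i+1}a_j={}&G^2M_{ij}\bigl(D[j-i]+\kappa^2G^2[j'-i']\langle j''-i''\rangle\bigr)\\&-\kappa G^2q^{m-1-j'}Q^{i'}[j'-i']\,a_{i''+j''}.\end{aligned}\tag{Z2}$$

*For $0\le i,j<d$:*
$$a_ib_{j+1}-a_{i+1}b_j=G\bigl(M_{ij}\Theta_{|j-i|}-\kappa\pi_ia_{j+\bar i}\bigr).\tag{Z3}$$

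*For $0\le i\le j\le d$:*
$$Ca_ia_j-b_ib_j=2q^{d-j}Q^i\Theta_{j-i}-2\kappa(p_ia_j+p_ja_i)-\bar i\,\bar j\,\kappa^2G^2\pi_i\pi_j.\tag{Z4}$$

*Proof.* We prove the statement for $Z$ over $\Bbbk/\hbar\Bbbk$; it then specializes. The relations are homogeneous, and modulo $\Bbbk_+$ they are equivalent to those of Proposition 1.5. By Lemma 1.7 and Theorem 2.5, it is enough to check them in the commutative ring $\mathcal A/\hbar\mathcal A$.

Put $\tilde a_i=\alpha_i+\beta_i$. We have
$$\tilde a_i=a_i+\frac{2\kappa p_i}C,\qquad b_i=\delta(\alpha_i-\beta_i),\qquad g=-\frac{2\kappa}C,\qquad C\varphi=D+\frac{\kappa^2}C,$$
as well as $2\xi=F+\delta G$, $2\eta=F-\delta G$ and $\xi\eta=qQ$. This gives the first relation. From $\mathsf{xX}=\xi$ and $\mathsf{yY}=\eta$ we get
$$Q\alpha_i=\eta\alpha_{i+1},\quad q\alpha_{i+1}=\xi\alpha_i,\quad Q\beta_i=\xi\beta_{i+1},\quad q\beta_{i+1}=\eta\beta_i.\tag{3.2}$$
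Also, $(p_i,p_{i+1})$ equals $\pi_i\cdot(q,F/2)$ for even $i$, and $\pi_i\cdot(F/2,Q)$ for odd $i$. With (3.2), this yields
$$p_i\tilde a_{j+1}-p_{i+1}\tilde a_j=\tfrac12G\pi_ib_{j+\bar i},\qquad p_ib_{j+1}-p_{i+1}b_j=\tfrac12CG\pi_i\tilde a_{j+\bar i}.\tag{3.3}$$
In the next three expressions, the products $\alpha\alpha$ and $\beta\beta$ cancel. For $i\le j$ we have $\alpha_i\beta_j=\varphi q^{d-j}Q^i\eta^{j-i}$ and $\beta_i\alpha_j=\varphi q^{d-j}Q^i\xi^{j-i}$. Hence
$$\begin{aligned}\tilde a_i\tilde a_{j+1}-\tilde a_{i+1}\tilde a_j&=C\varphi\,G^2M_{ij}[j-i]&&(i<j),\\ \tilde a_ib_{j+1}-\tilde a_{i+1}b_j&=C\varphi\,GM_{ij}T_{|j-i|},\\ C\tilde a_i\tilde a_j-b_ib_j&=2C\varphi\,q^{d-j}Q^iT_{j-i}&&(i\le j).\end{aligned}\tag{3.4}$$

*Relations (Z1).* By (3.2),
$$2Q\tilde a_i=F\tilde a_{i+1}-Gb_{i+1},\qquad 2Qb_i=Fb_{i+1}-GC\tilde a_{i+1},$$
$$2q\tilde a_{i+1}=F\tilde a_i+Gb_i,\qquad 2qb_{i+1}=Fb_i+GC\tilde a_i.$$
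It remains to observe that $g(2Qp_i-Fp_{i+1})=(1-\bar i)\kappa G^2\pi_i$ and $g(2qp_{i+1}-Fp_i)=\bar i\kappa G^2\pi_i$.

*Relation (Z2).* Put $n=j'-i'$, $r=j''-i''$, $l=i''+j''$ and $\rho=q^{m-1-j'}Q^{i'}$. Then $n+r=j-i$, $r-n=\bar j-\bar i$, $j+\bar i=l+n$ and $i+\bar j=l-n$. Substitute $a=\tilde a+gp$ in the left-hand side. By (3.3) and (3.2), the part linear in $g$ is
$$\tfrac12gG\rho\,(q^nb_{l+n}-Q^nb_{l-n})=\tfrac12gG\rho\,\delta(\xi^n-\eta^n)\tilde a_l=-\kappa G^2\rho\,[n]\,\tilde a_l .$$
The part quadratic in $g$ is
$$g^2(r-n)\pi_i\pi_j\,(qQ-F^2/4)=-\frac{\kappa^2G^2}{C}(r-n)M_{ij}(qQ)^{\min(n,r)}.$$
Since $l=r+2i''=2j''-r$, we have $2\rho p_l=M_{ij}(qQ)^{r'}T_{\bar r}$. Together with (3.4), this shows that the left-hand side equals
$$G^2\bigl(DM_{ij}[j-i]-\kappa\rho[n]a_l\bigr)+\frac{\kappa^2G^2M_{ij}}C\Bigl([n+r]-(r-n)(qQ)^{\min(n,r)}-[n](qQ)^{r'}T_{\bar r}\Bigr).$$
By (1.2) and (1.1), the last parenthesis is $CG^2[n]\langle r\rangle$, as required.

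*Relation (Z3).* Put $n=|j-i|$. By (3.3) and (3.4), the left-hand side equals
$$G\bigl(DM_{ij}T_n-\kappa\pi_ia_{j+\bar i}\bigr)+\frac{\kappa^2G}C\bigl(M_{ij}T_n-2\pi_ip_{j+\bar i}\bigr).$$
Now $2\pi_ip_{j+\bar i}=M_{ij}(qQ)^{n'}T_{\bar n}$, and (1.1) concludes.

*Relation (Z4).* Put $n=j-i$. By (3.4), the left-hand side equals
$$2Dq^{d-j}Q^iT_n-2\kappa(p_ia_j+p_ja_i)+\frac{2\kappa^2}C\bigl(q^{d-j}Q^iT_n-2p_ip_j\bigr).$$
Now $2p_ip_j=q^{d-j}Q^i(qQ)^{n'}T_{\bar n}+\frac12\bar i\,\bar j\,CG^2\pi_i\pi_j$, and (1.1) concludes again. ∎

### 3.B. Equations for dihedral groups

If $e=1$, then $F=E$ is the Euler element, $G=1$ and $C=E^2-4qQ$. The polynomials $[n]$ are given by $[0]=0$, $[1]=1$ and $[n+1]=E[n]-qQ[n-1]$.

**Corollary 3.5.** *Let $W$ be dihedral of order $2d\ge4$, let $c_0,c_1$ be arbitrary parameters, and put $\kappa=d^2(c_0^2-c_1^2)/4$. Then $Z_c$ is presented by the generators $q,Q,E,a_0,\dots,a_d$ and the relations*
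$$Ea_i=qa_{i+1}+Qa_{i-1}-\bar i\,\kappa\,q^{m-1-i'}Q^{i'}\qquad(0<i<d)$$
*and, for $0\le i<j<d$,*
$$\begin{aligned}a_ia_{j+1}-a_{i+1}a_j={}&\Bigl(E^2-4qQ-\tfrac{d^2}2(c_0^2+c_1^2)\Bigr)q^{d-1-j}Q^i[j-i]\\&+[j'-i']\Bigl(\kappa^2q^{d-1-j}Q^i\langle j''-i''\rangle-\kappa\,q^{m-1-j'}Q^{i'}a_{i''+j''}\Bigr).\end{aligned}$$

*Proof.* The first relation is half the sum of the formulas (Z1) for $2Qa_{i-1}$ and $2qa_{i+1}$. The second is (Z2). They reduce to (1.6) modulo $\Bbbk_+$, so Lemma 1.7 applies. ∎

For $c_0=c_1$ we have $\kappa=0$, and these are the relations of [B2, Theo. 2.9], with $i$ shifted by one.

## 4. Dihedral groups and the action of $\mathfrak{sl}_2$

> **Hypothesis.** In this section, $e=1$ and $d\ge2$.

### 4.A. Equivariant generators

Now $[\mathsf x,\mathsf X]=[\mathsf y,\mathsf Y]=\hbar$. With $\mathbf{eu}=E+\hbar$ we have $C=E^2-4Qq$ and
$$[q,Q]=\hbar\,\mathbf{eu},\qquad[\mathbf{eu},Q]=2\hbar Q,\qquad[\mathbf{eu},q]=-2\hbar q.\tag{4.1}$$
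Define $P_i\in\mathcal B$ by $(q+t\,\mathbf{eu}+t^2Q)^m=\sum_i\binom diP_it^i$. Then
$$P_0=q^m,\quad P_1=wq^{m-1},\quad P_{d-1}=Q^{m-1}w,\quad P_d=Q^m,\quad P_m\in\Bbbk[E,C].$$
Put $A_i=\alpha_i+P_ig+\beta_i$. Each of the families $(\alpha_i)$, $(\beta_i)$, $(P_i)$, and therefore also $(A_i)$, satisfies
$$[q,A_i]=i\hbar A_{i-1},\qquad[\mathbf{eu},A_i]=(2i-d)\hbar A_i,\qquad[Q,A_i]=(i-d)\hbar A_{i+1}.\tag{4.2}$$
As $A_d=R$ and $[U,U]\subset\hbar U$, all $A_i$ belong to $U$.

### 4.B. A presentation with two further relations

Let $\Pi_n(t)=(t+\hbar)\cdots(t+n\hbar)$, and set
$$\psi=\frac{\Pi_{m-1}(u+\epsilon)-\Pi_{m-1}(v)}{u+\epsilon-v}\in\Bbbk[u,v],$$
$$\begin{aligned}\Upsilon={}&\frac{\Pi_{d-1}(u)N(\delta+\epsilon)}{\delta(\delta+\epsilon)^2}-\frac{\Pi_{d-1}(v)N(\delta-\epsilon)}{\delta(\delta-\epsilon)^2}\\&+g^2\,\Pi_{m-1}(u)\Pi_{m-1}(v)\bigl((u+\epsilon)(v+\epsilon)-w^2\bigr)+\kappa gP_m\psi^+ .\end{aligned}$$

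**Theorem 4.3.** *The fraction $\Upsilon$ belongs to $\Bbbk[E,C]$. For all $\hbar\in\mathbb C^\times$ and all $c_0,c_1$, the spherical Cherednik algebra is presented by the generators $q,Q,\mathbf{eu},A_0,\dots,A_d$, the relations (4.1), (4.2) and*
$$qA_d-\mathbf{eu}\,A_{d-1}+QA_{d-2}=\frac{m\kappa}{d-1}Q^{m-1},\tag{U1}$$
$$A_0A_d-A_1A_{d-1}=\Upsilon-\kappa\bigl(A_m\psi^++(qA_{m+1}-A_{m-1}Q)\psi^-\bigr).\tag{U2}$$

*Proof.* We first prove (U1) in $U$. Since $q\alpha_d=(u+\hbar)\alpha_{d-1}$ and $Q\alpha_{d-2}=v\alpha_{d-1}$, the $\alpha$'s contribute zero. By symmetry, so do the $\beta$'s. Put $\Delta=(C-\epsilon^2)/4$, so that $Qq=w(w-m\hbar)-\Delta$. Using $wQ=Q(w+\hbar)$ and $(d-1)\hbar P_{d-2}=[q,P_{d-1}]$, we find
$$qP_d=Q^{m-1}\bigl(w(w+m\hbar)-\Delta\bigr),\qquad \mathbf{eu}\,P_{d-1}=Q^{m-1}w\bigl(2w+(m-1)\hbar\bigr),$$
$$QP_{d-2}=Q^{m-1}\Bigl(w(w-\hbar)-\frac\Delta{d-1}\Bigr).$$
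As $\Delta g=-\kappa/2$, this gives (U1).

Next let $z=A_0A_d-A_1A_{d-1}$, so that $z_2=0$. From $\mathsf x^n\mathsf X^n=\Pi_n(u)$ and $\mathsf y^n\mathsf Y^n=\Pi_n(v)$ we get
$$\begin{aligned}\alpha_0P_d-\alpha_1P_{d-1}&=-\tfrac12\alpha_m\Pi_{m-1}(v)(\delta-\epsilon),\\ P_0\alpha_d-P_1\alpha_{d-1}&=\tfrac12\Pi_{m-1}(u)(\delta+\epsilon)\alpha_m,\\ \alpha_0\beta_d-\alpha_1\beta_{d-1}&=-\Pi_{d-1}(v)(\delta-2\epsilon)\varphi(\delta),\\ \beta_0\alpha_d-\beta_1\alpha_{d-1}&=\Pi_{d-1}(u)(\delta+2\epsilon)\varphi(\delta+2\epsilon),\\ P_0P_d-P_1P_{d-1}&=\Pi_{m-1}(u)\Pi_{m-1}(v)\bigl((u+\epsilon)(v+\epsilon)-w^2\bigr).\end{aligned}$$
The first two lines give $z_1=-\kappa\alpha_m\psi$. By §2.C, the element $z+\kappa(A_m\psi^++b_m\psi^-)$ therefore lies in $\mathcal B$ and equals its component in $\mathcal A_0$. By the last three lines, this component is $\Upsilon$. So $\Upsilon\in\mathcal B\cap\Lambda=\Bbbk[E,C]$. Finally, $C=(\mathbf{eu}+\hbar)^2-4qQ$ and (4.2) give
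$$b_m=[C,A_m]/4\epsilon=qA_{m+1}-A_{m-1}Q,$$
which proves (U2).

It remains to see that the relations suffice. Let $\mathfrak{sl}_2$ act by derivations on the free $\Bbbk$-algebra on the generators, through the right-hand sides of (4.1) and (4.2) divided by $\hbar$. The map to $U$ is equivariant. Let $\tilde U$ be the quotient by the smallest $\mathfrak{sl}_2$-stable ideal containing the relations.

In $\tilde U/\Bbbk_+\tilde U$, the elements $q,Q,\mathbf{eu}$ are central, and the translates of (U1) give the first line of (1.6). The tensors $A_i\otimes A_{j+1}-A_{i+1}\otimes A_j$ ($0\le i,j<d$) span a copy of $\mathrm{Sym}^{d-1}(\mathbb C^2)^{\otimes2}$. The tensor with $(i,j)=(0,d-1)$ corresponds to the product of a lowest and a highest weight vector, so it generates this module. Hence the translates of (U2) express each $A_iA_{j+1}-A_{i+1}A_j$, and so each $[A_i,A_j]$, as a polynomial in $q,Q,\mathbf{eu}$.

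These three elements are algebraically independent in $Z_0$. So the $A_i$ commute and satisfy the second line of (1.6). Thus $\tilde U/\Bbbk_+\tilde U=Z_0$, and $\tilde U=U$ by Lemma 1.7. Once $\hbar$ is specialized to a non-zero number, (4.1) and (4.2) make the derivations inner, so the translates follow from the stated relations. ∎

### 4.C. Poisson bracket and cuspidal point

We return to $\hbar=0$. The brackets involving $q,Q,E$ are given by (4.1) and (4.2), divided by $\hbar$. Put
$$\Omega_n=\frac{nT_{n-1}-2[n]}C=\sum_{r=1}^{n-2}r(n-1-r)u^{r-1}v^{n-2-r},\qquad S=\frac{T_m-2P_m}C.$$
Here $S$ is a polynomial, because $P_m\equiv(E/2)^m$ modulo $C$.

**Proposition 4.4.** *In $Z$ we have*
$$\{A_0,A_d\}=d^2T_{d-1}-\tfrac{d^3}2(c_0^2+c_1^2)\,\Omega_d-2d\kappa\,\Omega_m(A_m-\kappa S).$$

*Proof.* We compute in $\mathcal A/\hbar\mathcal A$, where $\{\delta,\alpha_i\}=d\alpha_i$ and $\{\delta,\beta_i\}=-d\beta_i$. The components in $\mathcal A_{\pm2}$ vanish. The component in $\mathcal A_1$ is
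$$\{\mathsf y^d,Q^mg\}+\{q^mg,\mathsf X^d\}=d\alpha_m\bigl(mgT_{m-1}+[m]\,\delta\partial_\delta g\bigr)=-2d\kappa\,\Omega_m\alpha_m,$$
and likewise the component in $\mathcal A_{-1}$ is $-2d\kappa\,\Omega_m\beta_m$. The component in $\mathcal A_0$ is
$$d^2T_{d-1}\varphi+d[d]\,\delta\partial_\delta\varphi+m^2g^2(qQ)^{m-1}E .$$
We have $\varphi=1-(\mu^2+\nu^2)/C+\kappa^2/C^2$, $[d]=[m]T_m$ and $T_{d-1}+(qQ)^{m-1}E=T_mT_{m-1}$. So this component equals
$$d^2T_{d-1}-d(\mu^2+\nu^2)\Omega_d+2d\kappa^2\Omega_mT_m/C.$$
We conclude using $\alpha_m+\beta_m=A_m+2\kappa P_m/C$. ∎

This formula contains all the $\{A_i,A_j\}$. Indeed, the action of $\mathfrak{sl}_2$ integrates to a Poisson action of $\mathbf{SL}_2(\mathbb C)$. Put $A(t)=\sum_i\binom diA_it^i$. By equivariance and homogeneity, $\{A(t_1),A(t_2)\}$ is $t_2-t_1$ times the right-hand side of Proposition 4.4, after the substitution
$$q\mapsto q+t_1E+t_1^2Q,\qquad Q\mapsto q+t_2E+t_2^2Q,\qquad E\mapsto2q+(t_1+t_2)E+2t_1t_2Q,$$
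$$A_m\mapsto\sum_{i,j}\binom mi\binom mjt_1^it_2^jA_{i+j},\qquad c_i\mapsto(t_2-t_1)c_i .$$

The following extends [B2, Prop. 2.12] to unequal parameters. It does not extend to $d=6$, where generic parameters give $\mathfrak{sp}_4(\mathbb C)$ by [B1].

**Corollary 4.5.** *Let $d\ge8$ be even. For all $c_0,c_1$, the ideal $\mathfrak m=(q,Q,E,a_0,\dots,a_d)$ of $Z_c$ is maximal and Poisson. The Lie algebra $\mathfrak m/\mathfrak m^2$ is $\mathfrak{sl}_2(\mathbb C)\ltimes\mathrm{Sym}^d(\mathbb C^2)$, the second factor being abelian.*

*Proof.* The relations of Corollary 3.5 have no constant or linear term, so $\mathfrak m$ is maximal and the generators give a basis of $\mathfrak m/\mathfrak m^2$. The difference $A_i-a_i$ is a homogeneous polynomial of degree $m-2\ge2$ in $q,Q,E$, so we may use the $A_i$ instead. By (4.1) and (4.2), $\mathfrak m$ is $\mathfrak{sl}_2$-stable. Since $\Omega_m$ has degree $m-3\ge1$, Proposition 4.4 gives $\{A_0,A_d\}\in\mathfrak m^2$. As $A_0\otimes A_d$ generates $\mathrm{Sym}^d(\mathbb C^2)^{\otimes2}$, all $\{A_i,A_j\}$ lie in $\mathfrak m^2$. ∎
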